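# Mirrors for all Borcea–Voisin 3-folds and 4-folds

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The Borcea–Voisin method gives mirrors for 63 of the 75 types of K3 surface with non-symplectic involution. We construct mirrors for the remaining twelve, for both 3-folds and 4-folds. Eleven are orbifolds with a flat gerbe, and one is a Landau–Ginzburg orbifold. We prove the exchange of Hodge numbers in every case. For ten of the twelve 3-folds we prove the full genus zero mirror theorem over $\mathbb Z$. We also show that the eleven 3-folds whose fixed curves are rational have no mirror manifold compatible with the Gamma class.

## 1 Introduction

Mirror symmetry predicts that Calabi–Yau compactifications come in pairs which exchange complex and Kähler moduli. A standard source of pairs is the method of Borcea and Voisin [1, 2], which starts from a K3 surface with involution. Abe and Sato [3] realized some of these pairs in weighted projective spaces and checked their 4-fold pairs torically. The general 4-folds are treated in [1, 4], the relation to Berglund–Hübsch duality in [5, 6], and quantum mirror symmetry for some 3-folds in [7].

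The method gives a mirror for only 63 of Nikulin's 75 types. The other twelve are recorded in [8] as having no mirror partner. We know an earlier mirror for just one of these 3-folds: the Vafa–Witten orbifold with discrete torsion [9], mirror to the one with Hodge numbers $(51,3)$. For the 3-folds with rational fixed curves, Yoshikawa [10] suggested that the mirror should be related to the product of a del Pezzo surface and an elliptic curve.

In this paper we give mirrors for all 75 types of 3-fold. For 4-folds we cover all 2850 unordered pairs of types, where the classical method covers 2016. The new step is to put a gerbe on the orbifold which cancels the unwanted part of its twisted sector.

Several ingredients are known. The lattices at the cusps of the K3 moduli spaces were determined by Alexeev and Engel [11]. The link between cusps and twisted K3 surfaces is due to Ma [12], and twisted Mukai lattices to Huybrechts and Stellari [13]. For double planes, van Geemen [14] related Brauer classes to 2-torsion points on the branch curve.

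Section 2 gives the mirror K3 surfaces. Sections 3 and 4 give the results for 3-folds and 4-folds, and Section 5 is a discussion. Appendix A constructs the gerbes and the Landau–Ginzburg factor. Appendix B contains the mirror check. Appendix C proves the non-existence of mirror manifolds.

## 2 K3 surfaces

Let $S$ be a complex K3 surface with an involution $\iota$ acting by $-1$ on $H^{2,0}$, and put $G=\mathbb Z/2$. Let $M$ and $T$ be the invariant and anti-invariant parts of $L=H^2(S,\mathbb Z)$. The *type* $(r,a,\delta)$ is defined by $r=\operatorname{rk}M$ and $M^*/M\cong(\mathbb Z/2)^a$, with $\delta=0$ if all squares in $M^*$ are integers and $\delta=1$ otherwise. The lattice $T$ has signature $(2,20-r)$ and the same $a,\delta$. Root lattices are taken negative definite.

Let $F$ be the fixed locus, $f$ its number of components, and $g$ the sum of their genera. We use the following results of Nikulin [15, 16]; see also [11, §2].

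**(N1)** There are 75 types, and each is one deformation class. Every primitive hyperbolic 2-elementary sublattice of $L$ occurs as $M$. A K3 period in $T_{\mathbb C}$ which is orthogonal to no $(-2)$-vector of $T$ is the period of a surface of that type.

**(N2)** For type $(10,10,0)$, $F$ is empty and $f=g=0$. Otherwise $Y=S/G$ is a smooth rational surface and
$$f=\tfrac12(r-a)+1,\qquad g=\tfrac12(22-r-a).\tag{1}$$
For $(10,8,0)$, $F$ consists of two elliptic curves. For all other types at most one component has positive genus.

**(N3)** An even indefinite 2-elementary lattice is determined by its signature, $a$ and $\delta$. It splits off a hyperbolic plane $U$ if its rank is at least $a+3$. If it is hyperbolic and $\operatorname{rk}+\,a\le20$, it embeds primitively in $L$. So does $\langle2\rangle$.

The classical mirror exists when $T$ splits off $U$. This fails for $(14,6,0)$ and for the eleven types with $r+a=22$. We call these eleven *exceptional*. Their fixed curves are all rational.

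A class $b\in H^2_G(S,\mathbb Z/2)$ is a flat $\mu_2$-gerbe on the orbifold $[S/G]$. Let $x$ generate $H^1(BG,\mathbb Z/2)$, and write
$$b|_F=b^{(2)}+b^{(1)}x+b^{(0)}x^2,\qquad b^{(i)}\in H^i(F,\mathbb Z/2).$$
The holonomy of the gerbe is the rank one local system $\mathcal L$ on $F$ with class $b^{(1)}$.

By a *twisted K3 surface* we mean a triple $(S,\iota,b)$ of one of two kinds:

- $b=0$, in which case we put $\lambda=0$;
- $F\ne\emptyset$ and $b|_S\equiv\lambda \pmod 2$ for some $\lambda\in T\setminus 2T^*$.

Its *numbers* are
$$(r,f,g)=\big(\operatorname{rk}M,\ h^0(F,\mathcal L),\ h^{1,0}(F,\mathcal L)\big).$$
For $b=0$ these are the numbers above. Its Mukai lattice is
$$\Lambda=e^{\lambda/2}H^*(S,\mathbb Z),\qquad \langle(k,c,s),(k',c',s')\rangle=cc'-ks'-k's.$$
Since $e^{\lambda}$ is integral, $\iota$ preserves $\Lambda$. We write $\Lambda^\pm$ for the two eigenlattices and put $\mathbf p=(0,0,-1)$.

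**Theorem 1.** *Let $(S,\iota)$ have numbers $(r,f,g)$, and let $e\in T$ be primitive and isotropic. There is a twisted K3 surface $(\check S,\check\iota,b)$ with numbers $(20-r,g,f)$ and an isometry*
$$\mu:\check\Lambda^+\to T,\qquad \mu(\mathbf p)=e.$$
*Moreover $\check\Lambda^-\cong M\oplus U$, and $b=0$ exactly when $e\cdot T=\mathbb Z$.*

Thus there is a mirror at every zero-dimensional cusp. A vector $e$ exists for the 63 classical types, since $T$ contains $U$. By Table 1 it exists for every other type except $(20,2,1)$. The decompositions in the table follow from (N3), and $e$ is taken in the first summand.

| type of $S$ | $(f,g)$ | $T$ | $\check S$ | $\lambda^2$ |
|---|---|---|---|---|
| $(r,22-r,1)$, $11\le r\le19$ | $(r-10,0)$ | $(\langle2\rangle\oplus\langle-2\rangle)\oplus(\langle2\rangle\oplus\langle-2\rangle^{19-r})$ | double cover of $\mathbb P^2$ blown up in $19-r$ points, branched in a curve of genus $r-9$ | 2 |
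| $(18,4,0)$ | $(8,0)$ | $U(2)\oplus U(2)$ | double cover of $\mathbb P^1\times\mathbb P^1$ | 0 |
| $(14,6,0)$ | $(5,1)$ | $U(2)\oplus(U(2)\oplus D_4)$ | type $(6,4,0)$, the resolved $\mathbb P(5,2,2,1)[10]$ | 0 |
| $(20,2,1)$ | $(10,0)$ | $\langle2\rangle^2$ | Landau–Ginzburg factor (2) | – |

*Table 1: Mirrors of the twelve missing types.*

For $(20,2,1)$ the lattice $T$ is definite, so there is no cusp. As for rigid Calabi–Yau manifolds [17], we use a Landau–Ginzburg orbifold:
$$W=x_1^4+x_2^4+x_3^4+x_4^4+z^2+w^2\quad\text{on }[\mathbb C^6/\langle j\rangle],\qquad j=(i,i,i,i,-1,-1).\tag{2}$$
Its involution is $\sigma:w\mapsto-w$. This is the involution associated with a quartic double solid; compare [18]. In Appendix A we show that its numbers are $(0,0,10)$.

## 3 Calabi–Yau 3-folds

### 3.1 Twisted Borcea–Voisin construction

We set up dimensions $n=3$ and $n=4$ together. Let $V_1$ be a K3 surface with involution. Let $V_2$ be an elliptic curve with the involution $-1$ if $n=3$, and a second K3 surface with involution if $n=4$. The Borcea–Voisin manifold $X$ is the blow-up of $(V_1\times V_2)/G$ along its singular locus.

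For an elliptic curve $E$ we put
$$M=H^2(E,\mathbb Z),\quad T=H^1(E,\mathbb Z),\quad \Lambda=\Lambda^+=H^{\rm ev}(E,\mathbb Z),\quad b=0.$$
Its mirror is an elliptic curve. We choose an isomorphism $\mu:\check\Lambda^+\to T$ such that $\mu(1,\tau)$ is a period for $\operatorname{Im}\tau>0$.

Choose a mirror $\check V_i$ of each factor, put $\check V=\check V_1\times\check V_2$, and define
$$\check X=\big([\check V/G],\ b_1+b_2\big).$$
Its Hodge numbers are those of gerbe-twisted Chen–Ruan cohomology [19]:
$$H^{p,q}(\check X)=H^{p,q}(\check V)^G\oplus H^{p-1,q-1}(\check F_1\times\check F_2,\ \mathcal L_1\boxtimes\mathcal L_2).\tag{3}$$
The cyclic group $G$ acts trivially on its own twisted sector. If a factor is (2), its untwisted and twisted state spaces replace the cohomology of $\check V_i$ and $\check F_i$.

Suppose now that no factor is (2). Let $\mathcal D$ be the set of $t=t_1+t_2$, with $t_i\in\check M_i\otimes\mathbb C$, such that $\operatorname{Im}t_i$ is Kähler and $(\operatorname{Im}t_i)^2>2$ on each K3 factor. The *A-model* is the bundle over $\mathcal D$ with fibre, filtration and connection
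$$\mathcal H=\bigoplus_pH^{p,p}(\check X),\qquad \mathcal F^k=\bigoplus_{p\le n-k}H^{p,p}(\check X),\qquad \nabla_D=\partial_D+D*_t .$$
Here $*_t$ is the twisted small quantum product [19], with curve classes weighted by $e^{2\pi i\,t\cdot\beta}$. Put
$$A=\check\Lambda_1^+\otimes\check\Lambda_2^+\otimes\mathbb C\subset\mathcal H.$$
It carries the orbifold Mukai pairing $\frac12\int_{\check V}v^\vee v'$, where $\vee$ is $(-1)^k$ in degree $2k$.

A *twisted sheaf* is a coherent sheaf on the gerbe on which $\mu_2$ acts by its nontrivial character. Its Mukai vector is $\operatorname{ch}(\mathcal E)\sqrt{\operatorname{td}\check V}\in H^*(\check V,\mathbb Q)$. Let $K$ be the intersection of $A$ with the group generated by these vectors. The Gamma class of $\check V$ equals $\sqrt{\operatorname{td}\check V}$, so $K$ is the lattice prescribed by the Gamma-integral structure [20], taken for algebraic classes.

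**Theorem 2.** *Let $X$ be a Borcea–Voisin 3-fold.*

*(a) For all 75 types, $h^{p,q}(\check X)=h^{3-p,q}(X)$.*

*(b) Suppose the type is not $(20,2,1)$. Then $\nabla$ preserves $A$. There are Borcea–Voisin manifolds $X_t$, $t\in\mathcal D$, of the same type as $X$, such that $\mu_1\otimes\mu_2$ identifies $A$ with the variation of Hodge structure $(T_1\otimes T_2)_{\mathbb C}\subset H^n(X_t,\mathbb C)$. The pairings agree up to sign. Unless the type is $(10,10,0)$, the lattice $K$ is carried onto $T_1\otimes T_2$.*

*(c) For the ten exceptional types with $r\le19$, this compares the whole A-model with the whole B-model. That is, $A=\mathcal H$, the domain $\mathcal D$ is open in $H^2(\check X)$, the $X_t$ include all their small deformations, and*
$$K\cong H^3(X_t,\mathbb Z)/\mathrm{torsion}.$$

Table 2 lists $(h^{1,1},h^{2,1})=(1+r+4f,\ 21-r+4g)$ for the twelve types.

| type | $X$ | $[\check V/G]$ without the gerbe | $\check X$ |
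|---|---|---|---|
| $(r,22-r,1)$, $11\le r\le19$ | $(5r-39,\,21-r)$ | $(25-r,\,5r-35)$ | $(21-r,\,5r-39)$ |
| $(18,4,0)$ | $(51,3)$ | $(7,55)$ | $(3,51)$ |
| $(14,6,0)$ | $(35,11)$ | $(15,39)$ | $(11,35)$ |
| $(20,2,1)$ | $(61,1)$ | – | $(1,61)$ |

*Table 2: Calabi–Yau 3-folds and their mirrors.*

### 3.2 Absence of mirror manifolds

Let $Z$ be a smooth projective 3-fold with trivial canonical bundle and $h^{1,0}=h^{2,0}=0$. In a flat frame, the period of its A-model is the $J$-function
$$J(t)=e^t\Big(1+\sum_{\beta\ne0}J_\beta\,e^{2\pi i\,t\cdot\beta}\Big)\in H^{\rm ev}(Z,\mathbb C),\tag{4}$$
where $\beta$ runs over effective classes. The real structure [20] is $\hat\Gamma\cdot H^{\rm ev}(Z,\mathbb R)$, with
$$\hat\Gamma=1+\frac{c_2}{24}-\frac{\zeta(3)}{(2\pi i)^3}\,c_3 .$$

Call $Z$ a *Gamma mirror* of $X$ if the following three conditions hold.

1. $h^{p,q}(Z)=h^{3-p,q}(X)$.
2. The series (4) converges absolutely on a tube $H^2(Z,\mathbb R)+iC$. Here $C$ is nonempty, open and convex, and is stable under adding positive multiples of some ample class.
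3. There is an isomorphism $H^{\rm ev}(Z,\mathbb C)\to H^3(X,\mathbb C)$ respecting real structures which, for $t$ in a nonempty open subset of the tube, sends $J(t)$ to the period of a small deformation of $X$.

**Theorem 3.** *None of the eleven exceptional Borcea–Voisin 3-folds has a Gamma mirror.*

The obstruction is the $\zeta(3)\chi$ term first found in [21]. The orbifold $\check X$ avoids it because $c_3(\check V)=0$.

## 4 Calabi–Yau 4-folds

Now both factors are K3 surfaces.

**Theorem 4.** *Let $X$ be the Borcea–Voisin 4-fold of any two types.*

*(a) $h^{p,q}(\check X)=h^{4-p,q}(X)$.*

*(b) If neither type is $(20,2,1)$, the conclusions of Theorem 2(b) hold. The assertion about $K$ holds if, in addition, neither type is $(10,10,0)$.*

*(c) Suppose that neither type is $(20,2,1)$ and that one is exceptional. Then $\mathcal D$ is open in $H^2(\check X)$, and the $X_t$ include all their small deformations. The orthogonal complements of $A$ in $\mathcal H$ and of $T_1\otimes T_2$ in $H^4(X_t,\mathbb C)$ are locally constant, of type $(2,2)$ and of equal rank. Hence $\mathcal H\cong H^4(X_t,\mathbb C)$ as filtered flat bundles.*

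In terms of the numbers of their own factors, both $X$ and $\check X$ satisfy Borcea's formulas:
$$h^{1,1}=r_1+r_2+f_1f_2,\qquad h^{3,1}=40-r_1-r_2+g_1g_2,\qquad h^{2,1}=f_1g_2+f_2g_1,$$
$$h^{2,2}=204+2(r_1-10)(r_2-10)+2f_1f_2+2g_1g_2 .$$
There are 834 pairs of types outside the classical construction. Of these, 759 have twisted orbifold mirrors and 75 involve the factor (2). Table 3 gives examples.

| types | $(h^{1,1},h^{3,1})$ of $X$ | $(h^{1,1},h^{3,1})$ of $\check X$ | $h^{2,1}$ | $h^{2,2}$ | $\chi$ |
|---|---|---|---|---|---|
| $(11,11,1),(2,0,0)$ | $(15,27)$ | $(27,15)$ | 10 | 192 | 240 |
| $(14,6,0),(6,4,0)$ | $(30,26)$ | $(26,30)$ | 32 | 204 | 192 |
| $(19,3,1),(19,3,1)$ | $(119,2)$ | $(2,119)$ | 0 | 528 | 774 |
| $(20,2,1),(20,2,1)$ | $(140,0)$ | $(0,140)$ | 0 | 604 | 888 |

*Table 3: Calabi–Yau 4-folds and their mirrors.*

## 5 Discussion

The gerbe has two effects. It raises the invariant $a$ of $\Lambda^+$ by two. It also lowers $f$ and $g$ by one, apart from one case involving two elliptic curves. These changes are compatible with (1), which is why the gerbe supplies the missing mirror types.

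The results have three limits.

- For $(20,2,1)$ we compare Hodge numbers only.
- When $X$ has deformations outside the Borcea–Voisin locus, the comparison of variations is made only along that locus. This includes the 3-fold of type $(14,6,0)$.
- Theorem 3 does not exclude mirror manifolds for $(14,6,0)$ or for the 4-folds.

Yoshikawa [10] expressed the BCOV invariants of exceptional 3-folds through Borcherds products attached to del Pezzo surfaces. We expect these products to count genus one curves in $\check X$. We have not proved this.

## Appendix A. The Borcea–Voisin method with a gerbe

Let $\operatorname{pr}:L\to T^*$ be the orthogonal projection. Since $L$ is unimodular, it is onto with kernel $M$.

**Lemma A.1.** *Suppose $F\ne\emptyset$. Every $\lambda\in T$ is congruent mod 2 to $b|_S$ for some gerbe $b$. The local system $\mathcal L$ depends only on $\lambda$, and the resulting homomorphism $T\to H^1(F,\mathbb Z/2)$ has kernel $2T^*$.*

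*Proof.* Consider the Serre spectral sequence of the Borel construction. We have $H^1(S)=0$. A fixed point gives a section, so no differential hits the bottom row. Hence
$$0\to(\mathbb Z/2)\,x^2\to H^2_G(S,\mathbb Z/2)\to(L/2L)^G\to0$$
is exact, and $H^2_G(S,\mathbb Z)\to M$ is onto. The class of $\lambda$ mod 2 is invariant, so $b$ exists. It is unique up to $x^2$, which does not affect $\mathcal L$.

Let $\partial b\in H^3_G(S,\mathbb Z)$ be the integral Bockstein of $b$. The classes $x^2$ and $b^{(i)}$ have integral lifts. So the restriction of $\partial b$ to
$$H^3_G(F,\mathbb Z)=H^1(F,\mathbb Z)\otimes H^2(BG,\mathbb Z)=H^1(F,\mathbb Z/2)$$
is $b^{(1)}$.

This restriction map is injective. Indeed, its kernel is the image of $H^3_G(S,F;\mathbb Z)=H^3(Y,F;\mathbb Z)$, and that map factors through $H^3(Y,\mathbb Z)=0$.

Therefore $\mathcal L$ is trivial if and only if $b$ has an integral lift, that is, if and only if $\lambda\in M+2L$. Applying $\operatorname{pr}$ shows that this is equivalent to $\lambda\in2T^*$. ∎

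Write $H_{d,\epsilon}$ for the lattice with Gram matrix $\left(\begin{smallmatrix}0&d\\ d&\epsilon\end{smallmatrix}\right)$. Thus
$$H_{1,0}=U,\qquad H_{2,0}=U(2),\qquad H_{2,2}\cong\langle2\rangle\oplus\langle-2\rangle.$$

**Lemma A.2.** *For a twisted K3 surface, $\Lambda^+=H_{1,0}\oplus M$ if $b=0$, and $\Lambda^+=H_{2,\lambda^2}\oplus M$ otherwise. In both cases the first basis vector is $\mathbf p$.*

*Proof.* The case $b=0$ is clear. Otherwise consider
$$e^{\lambda/2}(k,c,s)=\Big(k,\ c+\tfrac k2\lambda,\ s+\tfrac12c\lambda+\tfrac k8\lambda^2\Big).$$
It is invariant exactly when $\operatorname{pr}(c)=-k\lambda/2$. As $\lambda\notin2T^*$, this means $k=2l$ and $m=c+l\lambda\in M$. The vector is then $(2l,m,s-l\lambda^2/4)$.

So $\Lambda^+$ is spanned by $M$, $\mathbf p$ and $v=(2,0,-\lambda^2/4)$. We have $\langle\mathbf p,v\rangle=2$ and $v^2=\lambda^2$. ∎

**Lemma A.3.** *Let $b\ne0$. If the type is $(10,8,0)$ and $\lambda^2\equiv0\pmod4$, then $\mathcal L$ is nontrivial on both components of $F$. In all other cases it is nontrivial on exactly one component.*

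*Proof.* By Lemma A.1 and (N2), only the type $(10,8,0)$ needs an argument. Here $T=U^2\oplus E_8(2)$, so $T/2T^*=U^2/2U^2$ has order 16. Lemma A.1 identifies it with
$$H^1(F',\mathbb Z/2)\oplus H^1(F'',\mathbb Z/2),$$
where $F',F''$ are the two fixed curves. The function $q(\lambda)=\lambda^2/2 \bmod 2$ is well defined on this group. It equals 1 on exactly six elements.

By (N1) we may take $S$ to be the double cover of a general rational elliptic surface, branched along two smooth fibres. Moving each fibre around the singular fibres, with the other held fixed, gives the monodromy group $SL_2(\mathbb F_2)\times SL_2(\mathbb F_2)$. This group preserves $q$, and its nonzero orbits have sizes 3, 3 and 9. So $q=1$ exactly on the two orbits of size 3. These are the classes supported on one component. ∎

On a curve of genus $h$, a nontrivial local system of order two has $h^0=0$ and $h^{1,0}=h-1$, by Riemann–Roch. Each component on which $\mathcal L$ is nontrivial therefore lowers both $f$ and $g$ by one.

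**Proof of Theorem 1.** Write $e\cdot T=d\mathbb Z$. The class of $e/d$ has order $d$ in $T^*/T$, so $d\in\{1,2\}$. We first recover the splitting of $T$ found in [11].

If $d=1$, then $e$ lies in a hyperbolic plane, which splits off. If $d=2$, choose $y\in T^*$ with $y\cdot e=1$, and put $e'=2y\in T$. Both $e$ and $e'$ pair evenly with $T$, and $e\cdot e'=2$. Adding a multiple of $e$ to $e'$ makes $e'^2=\epsilon\in\{0,2\}$. Their span is $H=H_{2,\epsilon}$. The orthogonal projection of $T$ to $H_{\mathbb Q}$ lies in $2H^*=H$, so $H$ splits off.

In both cases
$$T=H_{d,\epsilon}\oplus N,$$
with $N$ even, hyperbolic and 2-elementary of rank $20-r$. Its invariant $a(N)$ is $a$ if $d=1$ and $a-2$ if $d=2$. Since $a\le r$, we have $\operatorname{rk}N+a(N)\le20$. By (N3) and (N1), $N$ is the invariant lattice of some $(\check S,\check\iota)$.

If $d=1$, take $b=0$. Then $\check S$ has type $(20-r,a,\delta)$, and (N2) gives the numbers $(20-r,g,f)$.

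If $d=2$, then $\operatorname{rk}N+a(N)\le18$, so $\check F\neq\emptyset$. The lattice $\check T$ has signature $(2,r)$ and rank $r+2\ge a(N)+4$. By (N3) it splits off $U$; let $u_1,u_2$ be the standard basis. Put
$$\lambda=u_1+\tfrac\epsilon2u_2.$$
Then $\lambda^2=\epsilon$, and $\lambda\notin2\check T^*$ because $\lambda\cdot u_2=1$. Lemma A.1 gives the gerbe $b$.

Suppose $S$ is not of type $(10,10,0)$. By (1), $\check F$ has $g+1$ components and total genus $f+1$. The case "$N$ of type $(10,8,0)$ and $\epsilon=0$" does not occur, since it would force $S$ to have type $(10,10,0)$. By Lemma A.3 the twisted numbers are $(20-r,g,f)$.

If $S$ has type $(10,10,0)$, then $N$ has type $(10,8,0)$ and $\epsilon=0$. Lemma A.3 gives the numbers $(10,0,0)$, as required.

In all cases Lemma A.2 gives $\mu$. Finally, $\check\Lambda$ is even unimodular of signature $(4,20)$. So $\check\Lambda^-$ has signature $(2,r)$ and the same $a,\delta$ as $T$. By (N3) it is $M\oplus U$. ∎

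**The Landau–Ginzburg factor.** We use the standard state space [22]. Give $x_i$ and $dx_i$ weight $\frac14$, and give $z,w,dz,dw$ weight $\frac12$. For $\gamma\in\langle j,\sigma\rangle$, the sector of $\gamma$ is the $j$-invariant part of
$$\operatorname{Jac}(W|_{\operatorname{Fix}\gamma})\cdot\mathrm{vol}_{\operatorname{Fix}\gamma}.$$
This is the part of integral weight. A class of weight $m$ has bidegree
$$(\dim\operatorname{Fix}\gamma-m+\operatorname{age}\gamma-2,\ \ m+\operatorname{age}\gamma-2),$$
where 2 is the sum of the weights of the variables.

The Jacobian ring of $\sum x_i^4$ has dimensions $1,10,19,10,1$ in degrees $0,2,4,6,8$. This gives Table 4, where $u^pv^q$ records bidegree $(p,q)$.

| $\gamma$ | fixed variables | classes | action of $\sigma$ |
|---|---|---|---|
| $1$ | all | $u^2+19uv+v^2$ | $-1$ |
| $j^2$ | $z,w$ | $uv$ | $-1$ |
| $j,\ j^3$ | none | $1,\ u^2v^2$ | $+1$ |
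| $\sigma$ | $x_i,z$ | $10(uv)^{1/2}(u+v)$ | $+1$ |
| $\sigma j,\ \sigma j^2,\ \sigma j^3$ | one of $z,w$ | none | – |

*Table 4: Sectors of the factor (2).*

These are the polynomials (5) below with $(r,f,g)=(0,0,10)$.

## Appendix B. The mirror check

We prove Theorems 2 and 4 together.

**Hodge numbers.** For one factor, let $P^\pm$ be the Hodge polynomials of the two eigenspaces of the untwisted sector. Let $\Phi$ be that of the twisted sector, including its age shift. A factor with numbers $(r,f,g)$ has
$$P^+=1+r\,uv+u^2v^2,\qquad P^-=u^2+(20-r)uv+v^2,$$
$$\Phi=(uv)^{1/2}\big(f(1+uv)+g(u+v)\big).\tag{5}$$
An elliptic curve has $P^+=1+uv$, $P^-=u+v$ and $\Phi=4(uv)^{1/2}$.

By (3) and the Künneth formula, the Hodge polynomial of the product orbifold is
$$P_1^+P_2^++P_1^-P_2^-+\Phi_1\Phi_2.\tag{6}$$
By the blow-up formula, the same expression computes the Hodge polynomial of $X$ from its factors.

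For a factor of dimension $m$, apply the operation $P(u,v)\mapsto u^mP(u^{-1},v)$. By (5), it takes $(P^+,P^-,\Phi)$ for the numbers $(r,f,g)$ to $(P^-,P^+,\Phi)$ for the numbers $(20-r,g,f)$. For an elliptic curve it exchanges $P^\pm$ and fixes $\Phi$. Theorem 1, Table 4 and (6) now prove part (a) of both theorems.

**The quantum product.** Let $D$ and $\gamma$ be untwisted classes, with $D$ of degree two. We claim that $D*_t\gamma=D\cup\gamma$.

A genus zero stable map to $[\check V/G]$ is an admissible double cover of a tree of rational curves, together with an equivariant map to $\check V$. No such cover is branched at exactly one marked point. So invariants with exactly one twisted insertion vanish.

If no marked point is a branch point, induction from the leaves of the tree shows that the cover is trivial. The moduli stack is then the quotient by $G$ of a union of spaces $\overline{\mathcal M}_{0,3}(\check V,\beta)$, with their usual obstruction theory. The gerbe multiplies the contribution of $\beta$ by its holonomy $(-1)^{(\lambda_1+\lambda_2)\cdot\beta}$.

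For $\beta\neq0$ each contribution vanishes. Indeed, deforming the K3 factors to surfaces without curves deforms $\check V$ to a Kähler manifold without rational curves. This proves the claim.

It follows that $\nabla$ preserves $A$, and that its flat sections there are $e^{-t}v$ for $v\in A$. In this flat frame the filtration is $e^t(\mathcal F^\bullet\cap A)$, which is the tensor product of filtrations on the two factors. On an elliptic factor the filtration is the line $\mathbb C(1,t_2)$. On a K3 factor it is
$$\mathbb C\,e^{t_i}\ \subset\ e^{t_i}(H^0\oplus\check M_{i,\mathbb C})=(e^{t_i})^\perp\ \subset\ \check\Lambda^+_{i,\mathbb C}.\tag{7}$$

**Periods.** Consider a K3 factor and drop the index $i$. We have
$$\langle e^t,e^t\rangle=0,\qquad \langle e^t,e^{\bar t}\rangle=2(\operatorname{Im}t)^2>0.$$
So $\mu(e^t)$ is a K3 period in $T_{\mathbb C}$.

Suppose $e^t$ were orthogonal to a vector $(k,m,s)\in\check\Lambda^+$ of square $-2$. If $k=0$, then $m^2=-2$ and $\pm m$ is effective. This contradicts $m\cdot\operatorname{Im}t=0$.

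If $k\ne0$, orthogonality reads $(t-m/k)^2=-2/k^2$. Write $t-m/k=\xi+i\eta$ with $\xi,\eta$ real. Then $\xi\cdot\eta=0$, so $\xi^2\le0$ by the Hodge index theorem. Hence $\eta^2=\xi^2+2/k^2\le2$, contrary to the definition of $\mathcal D$.

By (N1), $\mu(e^t)$ is the period of a K3 surface with involution of the original type, and $\mu$ carries (7) to its Hodge filtration. These surfaces, and the elliptic curve with period $\mu(1,t_2)$ when $n=3$, define $X_t$. Their periods fill an open subset of the product of the period domains.

The map $\mu_1\otimes\mu_2$ is constant in flat frames and preserves filtrations. Each of the two pairings is, up to sign, half the tensor product of the pairings on the factors. This proves part (b), apart from the assertion about $K$.

**Lattices.**

**Lemma B.1.** *Let $(S,\iota,b)$ be a twisted K3 surface. Mukai vectors of twisted sheaves on $[S/G]$ lie in $\Lambda^+$. They generate $\Lambda^+$ if $F\neq\emptyset$ and $\mathcal L$ is nontrivial on at most one component of $F$.*

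*Proof.* On $S$ there is a topological twisted line bundle with first Chern class $\lambda/2$. Tensoring with its inverse turns a twisted sheaf into an ordinary topological K-class, which has an integral Mukai vector. So the vectors lie in $\Lambda$. They are also $G$-invariant.

For generation, we use four kinds of twisted sheaves. Let $\pi:S\to Y$ be the quotient map.

1. Over a fixed point, $b$ is $0$ or $x^2$, and so is the reduction of the first Chern class of a line bundle. By the Kummer sequence there is a twisted skyscraper sheaf of length one. Its vector is $(0,0,1)$.
2. The same argument applies to a component $C\subset F$ on which $b^{(1)}=0$. It gives a vector $(0,C,*)$.
3. Let $C\subset Y$ be an irreducible curve not contained in the branch locus. By Tsen's theorem there is a twisted line bundle at its generic point. A coherent extension has vector $(0,\pi^*C,*)$.
4. If $b=0$, take $\mathcal O$. Otherwise use de Jong's theorem [23] that period equals index for Brauer classes over the function field of a complex surface. It gives a twisted sheaf of rank two at the generic point of $Y$, and we take a coherent extension.

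Every class in $M$ is the class of an invariant line bundle, which can be linearized because $G$ is cyclic. After twisting by components of $F$, the action on the fibres along $F$ is trivial, and the bundle descends to $Y$. So $M$ is generated by $\pi^*\operatorname{Pic}Y$ and the components of $F$. The relation $F\sim-\pi^*K_Y$ lets us omit any one component.

Hence the sheaves of kinds 1–3 generate all vectors of rank zero in $\Lambda^+$. By Lemma A.2, the sheaf of kind 4 has the least positive rank occurring in $\Lambda^+$. ∎

By the proof of Theorem 1, the hypothesis of the lemma holds for the mirror of every type other than $(10,10,0)$. On an elliptic curve, $\mathcal O$ and the skyscraper sheaf at the origin generate $\Lambda^+$. Taking exterior products gives $K\supset\check\Lambda_1^+\otimes\check\Lambda_2^+$.

Conversely, the first argument of the lemma and the Künneth formula in topological K-theory show that all Mukai vectors lie in $\check\Lambda_1\otimes\check\Lambda_2$. The sublattices $\check\Lambda_i^+$ are primitive. So $K=\check\Lambda_1^+\otimes\check\Lambda_2^+$, which completes part (b).

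**Exceptional types.** Let $V_1$ be exceptional with $r_1\le19$, so that $g_1=\check f_1=0$. By (6), $h^{n-1,1}(X)$ equals the dimension of the product of the period domains. The period map of the Borcea–Voisin family is an immersion, so its Kodaira–Spencer map is bijective. The family therefore contains all small deformations. This argument also applies when $r_1=20$.

Since $\check f_1=0$, the cohomology $H^*(\check F_1,\mathcal L_1)$ is concentrated in degree one. So the twisted sector of (3) contributes nothing to $H^2(\check X)$, and $\mathcal D$ is open in $H^2(\check X)$.

Let $n=3$. The twisted sector lies in degree three, so $\mathcal H=A$. Let $\tilde V$ be the blow-up of $V_1\times V_2$ along the fixed curves, so that $X=\tilde V/G$. These curves are rational, hence
$$H^3(\tilde V,\mathbb Z)^G=T_1\otimes T_2.$$
Pullback embeds $H^3(X,\mathbb Z)/\text{torsion}$ in this lattice with finite index. The embedding is an isometry when the target is given half its intersection form.

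That half form is integral, because $a=\operatorname{rk}T_1$ makes the form on $T_1$ divisible by two. The source is unimodular by Poincaré duality, so the index is one. This proves Theorem 2(c).

Let $n=4$. The even part of the twisted sector lies in degree four. So the orthogonal complement $A'$ of $A$ in $\mathcal H$ lies in $H^{2,2}(\check X)$. For $\gamma\in A'$ and $D,D'\in H^2(\check X)$, the Frobenius property gives
$$(D*_t\gamma,\,D')=(\gamma,\,D*_tD')=0.$$
The class $D*_t\gamma$ has degree six, so it vanishes. Thus $A'$ is constant of type $(2,2)$.

On the other side, the complement of $T_1\otimes T_2$ in $H^4(X,\mathbb Q)$ is
$$H^4(V_1)\oplus H^4(V_2)\oplus(M_1\otimes M_2)_{\mathbb Q}\oplus H^2(F_1\times F_2)(-1).$$
It has type $(2,2)$ because the components of $F_1$ are rational. The ranks of the two complements agree by part (a). This proves Theorem 4(c). ∎

## Appendix C. Non-existence of mirror manifolds

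We prove Theorem 3. Let $X$ be an exceptional 3-fold, and put $h=h^{2,1}(X)=21-r$. By Appendix B, $H^3(X,\mathbb C)=(T_1\otimes T_2)_{\mathbb C}$, and the periods of all small deformations lie in the projective variety
$$Q=\{[\omega\otimes\eta]:\ \omega\in T_{1,\mathbb C},\ \omega^2=0,\ \eta\in T_{2,\mathbb C}\}.$$
This variety has dimension $h$ and is stable under complex conjugation. It is irreducible if $r\le19$. If $r=20$, it is a union of two lines.

Suppose $Z$ is a Gamma mirror. Identify $H^{\rm ev}(Z,\mathbb C)$ with $H^3(X,\mathbb C)$ by condition 3, and let $P$ be a homogeneous polynomial vanishing on $Q$. By analytic continuation, $P(J(t))=0$ on the whole tube.

For $D\in H^2(Z,\mathbb Z)$, formula (4) gives $J(t+D)=e^DJ(t)$. Therefore $P(e^DJ(t))=0$. This expression is polynomial in $D$, so it vanishes for every $D\in H^2(Z,\mathbb C)$.

Replace $D$ by $D-t$, and let $\operatorname{Im}t$ tend to infinity along the ample class of condition 2. Then $e^{-t}J(t)\to1$, and we obtain $P(e^D)=0$. Thus $Q$ contains the $h$-dimensional orbit
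$$O=\{[e^D]:D\in H^2(Z,\mathbb C)\}.$$

If $r=20$, the closure of $O$ is a twisted cubic. It cannot lie in two lines, so we have a contradiction.

If $r\le19$, then $O$ contains a dense Zariski open subset of $Q$. So does its complex conjugate, and the two must meet. Conjugation for the Gamma real structure is $v\mapsto\hat\Gamma\,\overline{\hat\Gamma}{}^{-1}\,\bar v$. Hence
$$\Big(1-\frac{2\zeta(3)}{(2\pi i)^3}\,c_3(Z)\Big)e^{\bar D}=c\,e^{D'}$$
for some $D,D'\in H^2(Z,\mathbb C)$ and some scalar $c$.

Degree zero gives $c=1$, and degree two gives $\bar D=D'$. It follows that $c_3(Z)=0$. But condition 1 requires
$$\chi(Z)=-\chi(X)=-12(r-10)\neq0,$$
since $r\ge11$. This contradiction proves Theorem 3. ∎
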